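\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Ht}{{\widetilde{\mathcal H}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Most Vassiliev Invariants of Links\\
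Are Not Coefficients of Quantum Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For links with a fixed number of components, the coefficients of degree
$\leq n$ of the quantum invariants of all simple Lie algebras and all colors
span a space of dimension $\exp(O(\sqrt n))$. We prove that for large $n$
there are at least $\exp(n^{2/3}/2)$ algebraically independent Vassiliev
invariants of degree $\leq n$ of links with two components. We obtain them by
dividing combinations of high coefficients of the colored Homfly polynomial by
powers of the linking number, and we show that the exponent $2/3$ is exact for
invariants of this form. It follows that there are links which differ in a
Vassiliev invariant of degree $\leq n$ although all their quantum invariants
agree up to degree $cn^{4/3}$. For string links with $\ell\geq 2$ strands we
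show that quantum invariants supply only a proportion $O(n^{-1+1/\ell})$ of the
generators of degree~$n$ of the algebra of Vassiliev invariants.

\medskip\noindent
2020 Mathematics Subject Classification: 57K16, 57K14.

\noindent
Keywords and Phrases: Vassiliev invariants, colored Homfly polynomial,
linking number, invariant differential operators, dimensions.
\end{abstract}

\section{Introduction}

Let $\cV_{n,\ell}$ be the space of $\Q$-valued Vassiliev invariants of degree
$\leq n$ of oriented links with $\ell$ numbered components. Lieberum
(\cite{Li1}) counted the elements of $\cV_{n,\ell}$ that occur as coefficients
of the Homfly and Kauffman polynomials. Their number in each degree grows at
most linearly. Behind this count lies a larger question: how much of
$\cV_{n,\ell}$ is reached when all cablings of these polynomials, or all
quantum invariants, are allowed?

For braids everything is reached (\cite{BN3}). For knots some invariants are
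missed (\cite{Vog}, \cite{Li2}). Nevertheless, the known superpolynomial lower
bounds for the number of algebraically independent Vassiliev invariants of
knots come from the Lie algebras $\gl_N$ (\cite{ChD}, \cite{Das}), and they do
not go beyond the order $\exp(c\sqrt n)$. We show that links with two
components already have far more invariants than this.

Let $\g$ be a simple Lie algebra or $\gl_N$. A choice of a finite-dimensional
representation of $\g$ for each component defines a {\em quantum invariant} of
links, which is a power series in $h$. We always use the zero framing. Let
$\cQ_{n,\ell}\subseteq\cV_{n,\ell}$ be spanned by the coefficients of
$1,h,\ldots,h^n$ in all of these series. This space contains the corresponding
coefficients of the Homfly and Kauffman polynomials of all satellites.

For $\ell=2$ let $\lambda$ be the linking number, and let $\cH$ be the span of
the coefficients, of all degrees, of the quantum invariants of the algebras
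$\gl_N$. These are the coefficients of the colored Homfly polynomial. Define
$$
\Ht_n=\{v\in\cV_{n,2}\mid \lambda^jv\in\Q[\lambda]\cdot\cH
\mbox{ for some $j\geq 0$}\}.
$$

\begin{theorem}\label{t:links}
(1) For every $\ell\geq 1$ there is a constant $C_\ell$ with
$$
\dim\cQ_{n,\ell}\leq\exp\left(C_\ell\sqrt n\right)\qquad\mbox{for all $n\geq 1$.}
$$

(2) For all sufficiently large $n$, the space $\Ht_n\subseteq\cV_{n,2}$
contains at least
$$
\exp\left(n^{2/3}/2\right)
$$
algebraically independent invariants.

(3) There is a constant $C$ with $\dim\Ht_n\leq\exp(Cn^{2/3})$ for all
$n\geq 1$.
\end{theorem}

By forgetting components we get the lower bound of Part~(2) for every
$\ell\geq 2$. Thus the algebra generated by $\cQ_{n,\ell}$ accounts for a
vanishing fraction of the transcendence degree of the algebra generated by
$\cV_{n,\ell}$. The gap is visible on pairs of links.

\begin{coro}\label{c:gap}
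There is a constant $c>0$ with the following property. For all sufficiently
large $n$ there are two links with two components that are distinguished by a
Vassiliev invariant of degree $\leq n$, but by no element of $\cQ_{m,2}$ with
$m\leq cn^{4/3}$.
\end{coro}

The invariants of Theorem~\ref{t:links} can be recovered from quantum
invariants of much higher degree. For string links most invariants cannot be
recovered algebraically from quantum invariants of any degree. The Vassiliev
invariants of string links with $\ell$ strands form a polynomial algebra. Let
$p_{n,\ell}$ be the number of its generators of degree $n$. The coefficients of
the matrix entries of all quantum invariants generate a subalgebra. The
generators can be chosen such that this subalgebra is the polynomial algebra on
a subset of them (see Section~\ref{s:defs}). Let $q_{n,\ell}$ be the number of
generators of degree $n$ in this subset.

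\begin{theorem}\label{t:string}
For fixed $\ell\geq 2$ and $n\to\infty$ we have
$$
p_{n,\ell}\geq\frac{\ell^{n-1}}{12}-O\left(n^2\ell^{n/2}\right)
\qquad\mbox{and}\qquad
\frac{q_{n,\ell}}{p_{n,\ell}}=O\left(n^{-1+1/\ell}\right).
$$
\end{theorem}

Both theorems need at least two components. We do not decide whether knots have
more than $\exp(O(\sqrt n))$ independent Vassiliev invariants of degree
$\leq n$.

The proof of Theorem~\ref{t:links} turns a link with $\lambda\neq 0$ into a
differential operator on the invariant polynomials of $\gl_N$. A term of low
Vassiliev degree in this operator may be tested on polynomials of arbitrarily
high degree. The test detects its symbol, which is a symmetric function of $N$
points in the plane. So partitions of integers, which govern the case of knots,
are replaced by partitions of vectors in $\N^2$.

Several ingredients are due to others. Splitting off the linking matrix and
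reading the remaining diagrams as differential operators is the method of
\cite{BGRT} and \cite{BLT}; see \cite{Roz} for a related expansion. Multiplying
string link invariants by linking numbers to obtain link invariants appears for
link homotopy in \cite{MeT}. Detecting connected diagrams by monomials in power
sums is the method of \cite{ChD} and \cite{Das}, and legs with several
commuting colors are used in \cite{Kup}. The proof of Theorem~\ref{t:string}
uses the description of diagrams by graphs with beads (compare \cite{GaR},
\cite{CoK}).

Section~\ref{s:defs} collects the facts about the Kontsevich integral that we
need. Section~\ref{s:upper} contains the upper bounds for quantum invariants.
In Section~\ref{s:div} we construct the new link invariants, and in
Section~\ref{s:values} we compute the values of the $\gl_N$ weight system that
prove their independence. Diagrams with two loops are counted in
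Section~\ref{s:two}. The results above are deduced in Section~\ref{s:proofs}.

\section{Vassiliev invariants and weight systems}\label{s:defs}

A {\em diagram} is a graph with univalent vertices, called {\em legs}, and
cyclically oriented trivalent vertices, called {\em internal}. Every component
has a leg, and every leg has one of $\ell$ colors. The degree is half the
number of vertices. A component without internal vertices is a {\em strut}. Let
$\cB(\ell)$ be the degree completion of the $\Q$-span of diagrams modulo the
relations (AS) and (IHX), with disjoint union as its product. Let
$\cP_{n,\ell}$ be the span of the connected diagrams of degree $n$. The
relations preserve the number of internal vertices and the number of legs of
each color.

Let $\cA(\ell)$ be the completed Hopf algebra of chord diagrams on $\ell$
intervals modulo the four-term relation. Symmetrization is an isomorphism of
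coalgebras $\chi:\cB(\ell)\to\cA(\ell)$. Let $Z(S)\in\cA(\ell)$ be the rational
Kontsevich integral of a string link $S$ with zero framing, for a fixed
bracketing of its ends. The following proposition is a form of Kontsevich's
theorem (see \cite{BN1}, \cite{BN2}, \cite{LM}, \cite{HaM}).

\begin{prop}\label{p:kont}
(1) The map $Z$ is multiplicative and $Z(S)$ is group-like. The Vassiliev
invariants of string links of degree $\leq n$ are the linear forms in the part
of $Z(S)$ of degree $\leq n$.

(2) We have
$$
\chi^{-1}Z(S)=\exp\Big(\sum_{i<j}\lambda_{ij}s_{ij}+P(S)\Big),\qquad
P(S)\in\prod_{n\geq 2}\cP_{n,\ell},
$$
where $s_{ij}$ is the strut with colors $i,j$ and $\lambda_{ij}$ is the linking
number. The $\lambda_{ij}$ and the coordinates of $P(S)$ are algebraically
independent. The Vassiliev invariants of degree $\leq n$ are the polynomials of
weighted degree $\leq n$ in them.

(3) There is a group-like element $\nu\in\cA(\ell)$ without terms of degree $1$
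such that the Kontsevich integral of the closure of $S$ is the closure of
$Z(S)\nu$.
\end{prop}

We write $\check Z(S)=\chi^{-1}(Z(S)\nu)$. Part~(2) also holds for $\check Z$,
because multiplication by $\nu$ is a change of coordinates that respects the
filtration by weighted degree. Every singular link is the closure of a singular
string link. Hence a Vassiliev invariant of string links of degree $\leq n$
that depends only on the closure belongs to $\cV_{n,\ell}$.

Let $\g$ be a split simple Lie algebra over $\Q$ or $\gl_N$, with a
nondegenerate invariant symmetric form. For the classical algebras we take the
trace form; a rescaling of the form only rescales $h$. Put the structure tensor
of $\g$ at the internal vertices of a diagram $D$, put $X_i\in\g$ at the legs
of color $i$, and contract along the edges. The result
$W_\g(D)(X_1,\ldots,X_\ell)$ is a polynomial that is invariant under the
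diagonal action of $\g$. The map $W_\g$ is multiplicative. The invariant form
turns a polynomial $f$ on $\g$ into a differential operator $f(\partial)$ with
constant coefficients. For homogeneous invariant polynomials $f_i$ we set
$$
\langle D;f_1,\ldots,f_\ell\rangle_\g=
f_1(\partial_{X_1})\cdots f_\ell(\partial_{X_\ell})\,W_\g(D)
\big|_{X_1=\cdots=X_\ell=0}.
$$

\begin{lemma}\label{l:span}
The coefficients of $h^d$ in the quantum invariants of $\g$, evaluated on the
closure of $S$, span the same space as the functions
$\langle\check Z_d(S);f_1,\ldots,f_\ell\rangle_\g$, where $\check Z_d$ is the
part of $\check Z$ of degree $d$.
\end{lemma}

\begin{proof}
By \cite{LM} and \cite{Kas}, such a coefficient is obtained by symmetrizing
$W_\g(\check Z_d(S))$ to an element of $U(\g)^{\otimes\ell}$ and taking traces
in the chosen representations. On each finite step of the filtration of
$U(\g)$, the traces span all invariant linear forms. Under symmetrization the
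invariant linear forms become the forms $f(\partial)|_0$ with $f$ invariant.
\end{proof}

The quantum invariant of a string link agrees with the image of $Z(S)$ under
the corresponding weight system, up to conjugation by a fixed power series
(\cite{LM}, \cite{Kas}). Matrix entries of representations separate the
elements of $U(\g)$, and $W_\g$ commutes with $\exp$. So the subalgebra in
Theorem~\ref{t:string} is generated by the linking numbers and the coefficients
of the polynomials $W_\g(P(S))$ in each degree. For $n\geq 2$ we therefore have
\begin{equation}\label{e:pq}
p_{n,\ell}=\dim\cP_{n,\ell},\qquad
q_{n,\ell}=\dim\Big(\cP_{n,\ell}\Big/\bigcap_\g\ker W_\g|_{\cP_{n,\ell}}\Big).
\end{equation}

Finally we recall the expansion of the classical weight systems in surfaces
(\cite{BN1}, \cite{CDM}). Let $D$ be connected, not a strut, with $u$ legs and
first Betti number $g$. In each of the series $\gl_N$, $\so_N$, $\fsp_N$, the
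polynomial $W_\g(D)$ is a linear combination, with coefficients independent of
$N$, of expressions
\begin{equation}\label{e:surf}
N^j\tr(w_1)\cdots\tr(w_k),\qquad j+k\leq g+1,\qquad\sum_i|w_i|=u.
\end{equation}
Here the $w_i$ are nonempty words in $X_1,\ldots,X_\ell$, and $j+k$ counts the
boundary circles of a surface that thickens $D$. The polynomial for $\fsl_N$ is
the restriction of the one for $\gl_N$.

\section{Upper bounds for $\dim\cQ_{n,\ell}$ and $q_{n,\ell}$}\label{s:upper}

\begin{proof}[Proof of Part~(1) of Theorem~\ref{t:links}]
We use Lemma~\ref{l:span}. A diagram of degree $d\leq n$ has at most $2n$ legs,
so we may assume $\sum\deg f_i\leq 2n$.

For a fixed $\g$, every integer occurs at most twice as the degree of a basic
invariant. We may take the $f_i$ to be monomials in the basic invariants. Then
the number of tuples $(f_1,\ldots,f_\ell)$ is at most the number of partitions
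of integers $\leq 2n$ into parts of $2\ell$ kinds, which is $\exp(O(\sqrt n))$
uniformly in $\g$. This settles the exceptional algebras and the $O(n)$
algebras of rank $\leq 2n$.

For a classical algebra of rank $>2n$ we may take the $f_i$ to be products of
traces of powers in the vector representation. There are again
$\exp(O(\sqrt n))$ tuples in each series. For a fixed tuple,
$\langle D;f_1,\ldots,f_\ell\rangle_\g$ is a sum of values of closed diagrams
with $O(n)$ edges, in which the legs of $D$ are attached to circles labeled by
the vector representation. It is thus a Laurent polynomial in $N$ whose
exponents lie in an interval of length $O(n)$ independent of $D$. So all values
of $N$ together contribute only $O(n)$ dimensions for each tuple and each~$d$.
\end{proof}

\begin{lemma}\label{l:q}
For fixed $\ell\geq 2$ we have $q_{n,\ell}=O(\ell^n n^{-1+1/\ell})$.
\end{lemma}

\begin{proof}
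A connected diagram of degree $n$ with $u$ legs has $g=n-u+1$. In particular
$u\leq n+1$, and the five exceptional algebras contribute to $q_{n,\ell}$ an
amount that is polynomially bounded in $n$.

The expressions (\ref{e:surf}) satisfy $j+\sum_i(|w_i|+1)\leq n+2$. Let $c_m$
be the number of cyclic words of length $m$ in $\ell$ letters. The contribution
of each classical series is at most the coefficient of $z^{n+2}$ in
$$
\Gamma(z)=(1-z)^{-2}\prod_{m\geq 1}\left(1-z^{m+1}\right)^{-c_m}.
$$
Since $c_m=\ell^m/m+O(\ell^{m/2})$, the function
$\log\Gamma(z)+z\log(1-\ell z)$ is holomorphic for $|z|<\ell^{-1/2}$. Hence
$\Gamma$ extends to this disk slit along $[1/\ell,\infty)$, and near $z=1/\ell$
it is $O(|1-\ell z|^{-1/\ell})$. By the transfer theorem of \cite{FlO}, a bound
$O(|1-\ell z|^{-\alpha})$ on such a domain implies the bound
$O(\ell^nn^{\alpha-1})$ for the coefficients.
\end{proof}

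\section{Division by the linking number}\label{s:div}

In this section and the next we take $\ell=2$ and $\g=\gl_N$. We call the
colors $x,y$ and the matrices $X,Y$, and we write $W_N$ for $W_{\gl_N}$. Let
$\cI_N$ be the algebra of invariant polynomials in $X$.

For a diagram $D$, let $\rho_N(D):\cI_N\to\cI_N$ be given by the differential
operator $W_N(D)(X,\partial_X)$, in which all derivatives stand to the right of
the coefficients. Its order is at most the number of $y$-legs of $D$.

Let $\cB^{[t]}$ be the span of the diagrams without struts that have $t$
internal vertices. By (AS), a diagram vanishes if two legs of the same color
meet at an internal vertex. So a nonzero diagram in $\cB^{[t]}$ with $a$ legs
of color $x$ and $b$ legs of color $y$ satisfies
\begin{equation}\label{e:ab}
a\leq t,\qquad b\leq t.
\end{equation}

Write $\check Z(S)=\exp(\lambda s_{12})\exp(P)$, where $P$ consists of
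connected diagrams of degree $\geq 2$. Let $F_{t,b}(S)$ be the part of
$\exp(P)$ with $t$ internal vertices and $b$ legs of color $y$. Define
\begin{equation}\label{e:D}
\cD_{t,N}(S)=\sum_{b=0}^t\lambda^{t+1-b}\rho_N\left(F_{t,b}(S)\right).
\end{equation}
Let $\cE_t$ be the span of the functions
$S\mapsto\varphi(\cD_{t,N}(S)f)$, where $N\geq 1$, $f\in\cI_N$, and $\varphi$
is a linear form on $\cI_N$. The point of the following proposition is that its
bound on the degree does not depend on $f$.

\begin{prop}\label{p:div}
The elements of $\cE_t$ depend only on the closure of $S$. We have
$$
\cE_t\subseteq\Ht_{2t+1}\qquad\mbox{and}\qquad
\cH\subseteq\sum_{t\geq 0}\Q[\lambda^{\pm 1}]\,\cE_t.
$$
\end{prop}

\begin{proof}
Let $f\in\cI_N$ be homogeneous of degree $m$, and let $\check Z^{[t]}$ be the
part of $\check Z$ with $t$ internal vertices. Consider
$$
\Psi_{t,f}(S)=f(\partial_Y)\,W_N\big(\check Z^{[t]}(S)\big)\big|_{Y=0}\in\cI_N.
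$$
Only finitely many diagrams contribute. An element of $\cI_N$ is determined by
the values on it of the forms $f_1(\partial_X)|_0$ with $f_1\in\cI_N$. If $f_1$
is homogeneous of degree $m_1$, then this value on $\Psi_{t,f}(S)$ is
$\langle\check Z_d(S);f_1,f\rangle$ with $2d=t+m_1+m$. By Lemma~\ref{l:span},
$\Psi_{t,f}(S)$ depends only on the closure of $S$, and the functions
$\varphi(\Psi_{t,f})$ span~$\cH$.

We have $W_N(s_{12})=\tr(XY)$. For a monomial $Y^\beta$ of degree $b\leq m$ in
the entries of $Y$,
$$
f(\partial_Y)\left(Y^\beta e^{\lambda\tr(XY)}\right)\Big|_{Y=0}
=(\partial^\beta f)(\lambda X)=\lambda^{m-b}(\partial^\beta f)(X).
$$
For $b>m$ the left side and $\partial^\beta f$ both vanish. This gives
\begin{equation}\label{e:div}
\lambda^m\,\cD_{t,N}(S)f=\lambda^{t+1}\,\Psi_{t,f}(S).
\end{equation}
If $\lambda\neq 0$, then $\cD_{t,N}(S)$ is determined by the closure of $S$
through (\ref{e:div}). If $\lambda=0$, then $\cD_{t,N}(S)=0$ by (\ref{e:D}). So
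$\cD_{t,N}$ is a link invariant.

A diagram in $F_{t,b}$ with $a$ legs of color $x$ has degree $(t+a+b)/2$. Its
term in (\ref{e:D}) is a polynomial in $\lambda$ and the coordinates of $P$ of
weighted degree
\begin{equation}\label{e:deg}
\frac{t+a+b}{2}+t+1-b=\frac{3t+a-b}{2}+1\leq 2t+1,
\end{equation}
by (\ref{e:ab}). Thus $\cE_t\subseteq\cV_{2t+1,2}$. Both inclusions now follow
from (\ref{e:div}).
\end{proof}

For the upper bound we use a theorem of Harish-Chandra (\cite{HC}, see also
\cite{LeS}). Let $T$ be an invariant differential operator with polynomial
coefficients on $\gl_N$, let $\mathfrak h$ be the space of diagonal matrices,
and put $\Delta=\prod_{i<j}(x_i-x_j)$. Then there is an $S_N$-invariant
differential operator $\delta(T)$ with polynomial coefficients on $\mathfrak h$
such that
$$
\Delta\cdot(Tf)|_{\mathfrak h}=\delta(T)\left(\Delta\cdot f|_{\mathfrak h}\right)
\qquad\mbox{for all $f\in\cI_N$.}
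$$
The map $\delta$ is linear, does not raise the order, and preserves the degree
of homogeneity.

\begin{lemma}\label{l:E}
We have $\dim\cE_t\leq\exp(O(t^{2/3}))$.
\end{lemma}

\begin{proof}
Let $t\geq 1$. It suffices to bound the rank of $\prod_N\rho_N$ on $\cB^{[t]}$.

First fix $N$. By (\ref{e:ab}) and Harish-Chandra's theorem, $\rho_N(D)$ is
determined by an $S_N$-invariant combination of operators
$x^\alpha\partial^\beta$ with $|\alpha|,|\beta|\leq t$. The orbit of
$x^\alpha\partial^\beta$ is determined by the multiset of the nonzero pairs
$(\alpha_i,\beta_i)$. For every $s>0$ the number of these multisets is at most
$$
e^{2ts}\prod_{k\geq 1}\left(1-e^{-ks}\right)^{-(k+1)}.
$$
With $s=t^{-1/3}$ this is $\exp(O(t^{2/3}))$, uniformly in $N$.

Now assume that $D\in\cB^{[t]}$ satisfies $\rho_N(D)=0$ for $4t\leq N\leq 8t$.
We claim that $\rho_N(D)=0$ for all $N$, which will prove the lemma. An
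operator of order $\leq t$ vanishes on $\cI_N$ if it kills all products $f$ of
at most $t$ of the generators $\tr X^k$. A component with $t_i\geq 1$ internal
vertices and $u_i\geq 1$ legs has $g+1=(t_i-u_i)/2+2\leq 2t_i$. So by
(\ref{e:surf}) every term of $W_N(D)$ has at most $2t$ factors, where
$N=\tr 1$ counts as a factor. Each differentiation joins two traces or splits
one into two. Therefore $\rho_N(D)f$ is a combination, with coefficients
independent of $N$, of products of at most $4t$ factors $\tr X^k$ with
$k\geq 0$.

Products of at most $N$ power sums of positive degree in $N$ variables are
linearly independent. So the coefficient of each such product in $\rho_N(D)f$
is a polynomial in $N$ of degree $\leq 4t$ with $4t+1$ zeros. This proves the
claim.
\end{proof}

\section{Values of $W_N$ on wheels of wheels}\label{s:values}

Fix $k\geq 4$ and put $r=2[k^2/2]$. Then $r$ is even and $r/2>2k-1$. For
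$\alpha=(a,b)\in\N^2$ we write $|\alpha|=a+b$. The set
$$
J_k=\{(a,b)\in\N^2\mid a\geq 1,\ \mbox{$a+b$ odd},\ a+b\leq 2k-1\}
$$
has $1+3+\cdots+(2k-1)=k^2$ elements.

Let $A=\{\alpha_1,\ldots,\alpha_r\}$ be a multiset of elements
$\alpha_s=(a_s,b_s)$ of $J_k$, listed in some order. We define a connected
diagram $C_A$. Start with a central cycle with $r$ vertices. Join its $s$-th
vertex by an edge to a new cycle, which carries $a_s$ legs of color $x$
followed by $b_s$ legs of color $y$. The number of internal vertices is
\begin{equation}\label{e:t}
t(A)=\sum_{s=1}^r(|\alpha_s|+2)\leq 2k^3+k^2.
\end{equation}

\begin{lemma}\label{l:values}
Let $N\geq 2k^3$. The restrictions of the polynomials $W_N(C_A)$ to pairs of
diagonal matrices are linearly independent.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be diagonal with entries $x_i$ and $y_i$. Put $z_i=(x_i,y_i)$
and $p_\beta=\sum_iz_i^\beta$ for $\beta\in\N^2$, so that $p_0=N$. The
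monomials of total degree $\leq N$ in the $p_\beta$ with $\beta\neq 0$ are
linearly independent, because they are related to the orbit sums of monomials
by a triangular matrix. The polynomial $W_N(C_A)$ has degree
$\sum|\alpha_s|\leq N$.

Up to a sign, a cycle with inputs $B_1,\ldots,B_m$ has the value
$\tr(\ad B_1\cdots\ad B_m)$. For diagonal inputs this equals
$\sum_{i,j}\prod_s((B_s)_{ii}-(B_s)_{jj})$. The outer cycle that belongs to
$\alpha=(a,b)$ defines the linear form
$B\mapsto\tr((\ad X)^a(\ad Y)^b\ad B)$. This form vanishes on off-diagonal
matrix units. Since $|\alpha|$ is odd, it is dual to the diagonal matrix with
entries $2\phi_\alpha(z_i)$, where
$$
\phi_\alpha(z)=\sum_j(z-z_j)^\alpha
=\sum_{\beta\leq\alpha}(-1)^{|\alpha-\beta|}\binom{\alpha}{\beta}
z^\beta p_{\alpha-\beta}.
$$
Inserting these matrices into the central cycle, we obtain
\begin{eqnarray*}
\pm 2^{-r}W_N(C_A)&=&\sum_{i,j}\prod_{s=1}^r
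\left(\phi_{\alpha_s}(z_i)-\phi_{\alpha_s}(z_j)\right)\\
&=&\sum_{0\neq\beta_s\leq\alpha_s}
\left[\prod_{s=1}^r(-1)^{|\alpha_s-\beta_s|}\binom{\alpha_s}{\beta_s}
p_{\alpha_s-\beta_s}\right]
\sum_{i,j}\prod_{s=1}^r\left(z_i^{\beta_s}-z_j^{\beta_s}\right).
\end{eqnarray*}
The last sum over $i,j$ is a combination of products $p_\gamma p_{\gamma'}$
with $\gamma+\gamma'=\sum\beta_s$.

We collect the monomials that are divisible by $p_{(r/2,0)}^2$. The factors in
square brackets have degree $<r/2$, so we need $\gamma=\gamma'=(r/2,0)$. The
$r$ nonzero vectors $\beta_s$ then have the sum $(r,0)$, and hence they are all
equal to $e=(1,0)$. Thus exactly one such monomial occurs, and its term is
$$
(-1)^{r/2}\binom{r}{r/2}\,p_{(r/2,0)}^2\prod_{s=1}^ra_s\,p_{\alpha_s-e}.
$$
This term is nonzero. Since $r$ is fixed, the monomial determines $A$.
\end{proof}

\begin{lemma}\label{l:ops}
For $N\geq 2k^3$ the operators $\rho_N(C_A)$ on $\cI_N$ are linearly
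independent.
\end{lemma}

\begin{proof}
Assume that a nontrivial combination $C=\sum c_AC_A$ satisfies $\rho_N(C)=0$.
Let $b$ be the largest number of $y$-legs of a diagram with $c_A\neq 0$, and
let $C'$ be the part of $C$ with $b$ such legs. For $f\in\cI_N$ the operator
$T=W_N(C)(X,\partial_X)$ kills all powers of $f$, so it kills $e^{sf}$. The
expression $e^{-sf}Te^{sf}$ is a polynomial in $s$, and its coefficient of
$s^b$ is $W_N(C')(X,\nabla f(X))$. This coefficient must vanish.

For $f=\tr\psi(X)$ with a polynomial $\psi$ we have $\nabla f(X)=\psi'(X)$. If
$X$ is diagonal with distinct entries, then $\psi'(X)$ can be any diagonal
matrix. So $W_N(C')$ vanishes on all pairs of diagonal matrices. This
contradicts Lemma~\ref{l:values}.
\end{proof}

\section{Diagrams with two loops}\label{s:two}

Let $\ell\geq 2$ and let $V$ be the vector space with the colors as its basis.
Let $\fL$ be the free Lie algebra on $V$ and let $U=T(V)$ be its enveloping
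algebra. Let $\sigma$ be the antiautomorphism of $U$ with $\sigma(v)=-v$ for
$v\in\fL$. The Lie algebra $\fL$ acts diagonally on $M=U^{\otimes 3}$ by left
and by right multiplication. The group $G=S_3\times\Z/2$ acts on $M$ by
permuting the factors and by $\sigma^{\otimes 3}$. Define the space of
coinvariants
$$
\Theta=\big(M/(VM+MV)\big)_G=\big(M/(\fL M+M\fL)\big)_G.
$$
It is graded by word length. We write $[u_1,u_2,u_3]$ for the class of
$u_1\otimes u_2\otimes u_3$.

\begin{lemma}\label{l:theta}
For $n\geq 2$ there is a surjective linear map $\cP_{n,\ell}\to\Theta_{n-1}$.
\end{lemma}

\begin{proof}
The relations preserve the first Betti number, and we send all diagrams with
first Betti number $\neq 2$ to zero. The other diagrams have $n-1$ legs. Each
consists of a {\em core}, which is a theta graph or a dumbbell, and of trees
attached to the edges of the core. A tree represents an element of $\fL$. The
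trees along an oriented edge represent an element of $U$, and reversal of the
edge applies $\sigma$ to it.

Denote these diagrams by $\theta(u_1,u_2,u_3)$ and $\kappa(u,m,w)$, where $m$
belongs to the bridge of the dumbbell. We choose the cyclic orientations such
that, for a Lie algebra with structure tensor $f$ in an orthonormal basis,
their values are
$$
\langle f,(u_1\otimes u_2\otimes u_3)f\rangle\quad\mbox{and}\quad
\langle\tau(u),m\,\tau(w)\rangle,\qquad\mbox{where }
\tau(w)_c=\sum_{a,b}f_{abc}w_{ab}.
$$
Here words act by the adjoint representation.

An (IHX) relation is given by a graph with one vertex of valency four. At this
vertex $0$, $2$, $3$ or $4$ half-edges belong to the core. The first two cases
give the defining relations of $\fL$ and $U$. The last two cases, together with
(AS) and the symmetries of the cores, give the following relations, in which
$v\in\fL$:
\begin{itemize}
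\item[(a)] $\theta$ is $G$-invariant and vanishes on $\fL M+M\fL$;
\item[(b)] $\kappa(u,m,\sigma w)=-\kappa(u,m,w)$ and
$\kappa(u,m,w)=\kappa(w,\sigma m,u)$;
\item[(c)] $\kappa(u,mv,w)=\kappa(u,m,vw-wv)$;
\item[(d)] $\kappa(u,1,w)=\theta(u,w,1)-\theta(u,\sigma w,1)$.
\end{itemize}

Put $\beta(u,w)=[u,w,1]$. Then
$\beta(u,w)=\beta(w,u)=\beta(\sigma u,\sigma w)$. We subtract the two equations
$$
[vu,w,1]+[u,vw,1]+[u,w,v]=0,\qquad [uv,w,1]+[u,wv,1]+[u,w,v]=0
$$
and find $\beta(\ad_vu,w)+\beta(u,\ad_vw)=0$. Extend $\ad$ to an action of $U$
on itself. This action commutes with $\sigma$, and
$\beta(u,\ad_mw)=\beta(\ad_{\sigma m}u,w)$. Now send
$$
\theta(u_1,u_2,u_3)\mapsto[u_1,u_2,u_3],\qquad
\kappa(u,m,w)\mapsto\beta\big(u,\ad_m(w-\sigma w)\big).
$$
This respects (a), (c), (d) and the first relation of (b) by definition. The
second relation of (b) follows from
$$
\beta\big(u,\ad_m(w-\sigma w)\big)=\beta(\ad_{\sigma m}u,w-\sigma w)
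=\beta\big(w,\ad_{\sigma m}(u-\sigma u)\big).
$$
The images of the theta diagrams span $\Theta_{n-1}$.
\end{proof}

\begin{lemma}\label{l:dimtheta}
We have $\dim\Theta_d\geq\ell^d/12-O(d^2\ell^{d/2})$.
\end{lemma}

\begin{proof}
Consider the complex
$$
V\otimes M\otimes V\longrightarrow(V\otimes M)\oplus(M\otimes V)
\longrightarrow M
$$
with the maps $v\otimes m\otimes v'\mapsto(v\otimes mv',-vm\otimes v')$ and
$(v\otimes m,m'\otimes v')\mapsto vm+m'v'$. The module $M$ is free over $U$
for the diagonal left action, and $V\otimes U\to U$ is injective. Hence the
first map is injective. The action of $G$ extends to the complex, where $\Z/2$
exchanges left and right up to signs. Taking $G$-coinvariants is exact. So
$\dim\Theta_d$ is at least the Euler characteristic of the coinvariants in
degree $d$. This is the average of the alternating sums of traces of the $12$
elements of~$G$.

For the identity, a transposition, and a cycle of length three, these sums have
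the generating functions
$$
\frac{(1-\ell z)^2}{(1-\ell z)^3},\qquad
\frac{(1-\ell z)^2}{(1-\ell z)(1-\ell z^2)},\qquad
\frac{(1-\ell z)^2}{1-\ell z^3}.
$$
The first contributes $\ell^d$, and the other two contribute $O(\ell^{d/2})$.
Each of the six remaining elements permutes the monomial basis up to signs and
reverses all words. A fixed monomial is determined by the lengths of its three
words and by $d/2+O(1)$ letters. So these elements contribute
$O(d^2\ell^{d/2})$.
\end{proof}

\section{Completion of the proofs}\label{s:proofs}

\begin{proof}[Proof of Part~(2) of Theorem~\ref{t:links}]
Let $k$ be the largest integer with $4k^3+2k^2+1\leq n$. Put $N=2k^3$ and
$t_0=2k^3+k^2$. By Proposition~\ref{p:div}, the functions
$$
v_{t,f,\varphi}=\varphi(\cD_{t,N}f),\qquad 1\leq t\leq t_0,
$$
lie in $\Ht_n$. We regard them as polynomials in $\lambda$ and in the
coordinates of $P$, which are independent variables by
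Proposition~\ref{p:kont}.

At the point $\lambda=1$, $P=0$, the derivative of $v_{t,f,\varphi}$ in the
direction of the connected diagram $C_A$ is $\varphi(\rho_N(C_A)f)$ if
$t=t(A)$, and is zero otherwise. By (\ref{e:t}) and Lemma~\ref{l:ops}, the rank
of the Jacobian matrix at this point is at least the number of multisets $A$.
So at least that many of the functions $v_{t,f,\varphi}$ are algebraically
independent. Since $r\geq k^2-1$, this number is
$$
\binom{k^2+r-1}{r}\geq\binom{2k^2-2}{k^2-1}=4^{(1+o(1))k^2}
=\exp\left(\left(4^{-2/3}\log 4+o(1)\right)n^{2/3}\right).
$$
Finally, $4^{-2/3}\log 4>0.55$.
\end{proof}

\begin{proof}[Proof of Part~(3) of Theorem~\ref{t:links}]
The ring of polynomials in $\lambda^{\pm 1}$ and the coordinates of $P$ is
bigraded by the degree and by the number of internal vertices. The element
$\lambda$ has bidegree $(1,0)$. If $f$ is homogeneous and $\varphi$ is
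supported in one degree, then $a-b$ is the same for all diagrams that
contribute to $\varphi(\cD_{t,N}f)$. By (\ref{e:deg}), the space $\cE_t$
therefore has a basis of bihomogeneous elements with second degree $t$.

Let $v\in\Ht_n$. Its bihomogeneous components have bidegrees $(d,t)$ with
$0\leq d\leq n$ and $0\leq t\leq 2n$. By Proposition~\ref{p:div}, such a
component is a combination of elements $\lambda^j\epsilon$, where $\epsilon$
runs through the basis of $\cE_t$ and $j$ is determined by $d$ and $\epsilon$.
Hence
$$
\dim\Ht_n\leq(n+1)\sum_{t=0}^{2n}\dim\cE_t,
$$
and we apply Lemma~\ref{l:E}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gap}]
Let $v_1,\ldots,v_R\in\cV_{n,2}$ be algebraically independent with
$R\geq\exp(n^{2/3}/2)$. Choose $c>0$ with $C_2\sqrt c<1/2$, and put
$m=[cn^{4/3}]$ and $d=\dim\cQ_{m,2}$. By Part~(1) of Theorem~\ref{t:links} we
have $md<R$ for large $n$.

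Modulo degrees $>n$, the group-like elements of $\cA(2)$ with zero framing
coefficients form a unipotent group. By Proposition~\ref{p:kont} the elements
$Z(S)$ are Zariski dense in it. Choose string links $S_1,\ldots,S_s$ such that
the $\log Z(S_i)$ span its Lie algebra. For $k\in\N^s$ let $L(k)$ be the
closure of $S_1^{k_1}\cdots S_s^{k_s}$. We have
$$
Z\left(S_1^{k_1}\cdots S_s^{k_s}\right)=\prod_{i=1}^s\exp\left(k_i\log Z(S_i)\right).
$$
So the value on $L(k)$ of a Vassiliev invariant of degree $\leq j$ is a
polynomial in $k$ of degree $\leq j$ with rational coefficients. The product on
the right defines a dominant map to the unipotent group, because its
differential at $k=0$ is surjective. Hence the polynomials $v_i(L(k))$ are
algebraically independent.

Fix values in $\N$ for $s-R$ of the variables such that the Jacobian
determinant of these polynomials in the other $R$ variables is not identically
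zero. Let the other variables run through $\{1,\ldots,K\}$. The determinant
vanishes at $O(K^{R-1})$ of these points. By B\'ezout's theorem, at most $n^R$
of the remaining points give the same value of $(v_1,\ldots,v_R)$. So this
tuple takes at least $K^R/(2n^R)$ values when $K$ is large.

On the same links, each element of a basis of $\cQ_{m,2}$ takes $O(K^m)$
values. The tuple of all basis elements thus takes $O(K^{md})$ values. Since
$md<R$, for large $K$ two of the links agree on $\cQ_{m,2}$ and differ in some
$v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:string}]
The lower bound for $p_{n,\ell}$ follows from (\ref{e:pq}) and
Lemmas~\ref{l:theta} and~\ref{l:dimtheta}. Together with Lemma~\ref{l:q} it
gives the estimate for $q_{n,\ell}/p_{n,\ell}$.
\end{proof}

\end{document}
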